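\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm}

\def\Z{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[The Catalan conjecture]{The cusp rule and the Catalan conjecture for planar $f$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cusp rule for the planar four-point integrand of
${\mathcal N}=4$ super Yang--Mills theory forces the coefficient of every antiprism
to be a signed Catalan number, as conjectured by Bourjaily, Heslop and Tran.
We also prove the formula conjectured by Bourjaily, He, Shi and Tang for the other
coefficients in the equation of the antiprism.  Their generalized Catalan conjecture
is proved for all polygon-framed fishnets in which no two long threads cross,
and an example shows that this hypothesis cannot be omitted.
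\end{abstract}
\maketitle

\section{Introduction}

We determine several infinite families of coefficients in the planar four-point
integrand of ${\mathcal N}=4$ super Yang--Mills theory.  We show that the equations
used to compute this integrand contain the Catalan recursion, and we deduce the
Catalan conjecture for antiprisms at every loop order.  We then treat the
polygon-framed fishnets.

We begin by recalling the equations.  Let $x_{ab}=x_{ba}$ be independent variables,
indexed by pairs of distinct vertices.  A {\it monomial\/} is a product
$G=\prod x_{ab}^{e(a,b)}$ with exponents in $\Z$.  We call $ab$ an {\it edge\/} of $G$ if
$e(a,b)<0$ and we call $x_{ab}$ a {\it numerator\/} if $e(a,b)>0$.  A monomial is an
{\it $f$-graph\/} if all $e(a,b)\ge -1$, if the {\it weight\/} $\sum_b e(a,b)$ of each
vertex $a$ is $-4$, and if its edges form a planar graph.
Suppose that $av$, $bv$, $ay$, $by$ and $vy$ have exponent $-1$ in $G$.
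To {\it pinch $y$ into $v$ with ends $a,b$\/} is to form the monomial
$$
H=\left.\frac{x_{ay}\,x_{by}\,x_{vy}}{x_{ab}}\;G\;\right\vert_{y=v}.
$$

{\bf Bootstrap Conditions\/} \newline
We consider a sequence $F_6,F_7,\dots$ of Laurent polynomials, and write $c(G)$ for the
coefficient in $F_n$ of a monomial $G$ on $n$ vertices.  We require:
\begin{itemize}
\item i) $F_n$ is a linear combination of $f$-graphs on $n$ vertices and is invariant
under all permutations of the vertices.
\item ii) (Cusp rule) If $H$ has at least six vertices and $av$, $bv$ have exponent
$-1$ in $H$, then $\sum_G c(G)=2c(H)$, where $G$ runs over the monomials that give $H$
when $y$ is pinched into $v$ with ends $a,b$.
\item iii) The octahedron has coefficient $1$ in $F_6$.
\end{itemize}

These conditions come from physics.  With $x_{ab}$ read as a squared distance,
$F_{\ell+4}$ is the $\ell$-loop integrand of the planar correlator of four stress tensor
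multiplets.  Condition~i) is due to Eden, Heslop, Korchemsky and Sokatchev
\cite{EHKS1}, \cite{EHKS2}.  Condition~ii), also called the double-triangle rule, is
equation (2.16) of He, Shi, Tang and Zhang \cite{HSTZ}, read coefficient by coefficient as
in section~3 of that article.  It is the main tool in the computations at eleven and
twelve loops \cite{HSTZ}, \cite{BHST}.
We take i), ii) and iii) as our hypotheses.  We do not revisit their physical derivation,
and we prove neither the existence nor the uniqueness of a solution.
Our results hold for every solution.  They also hold for finite sequences, because the
proof for a graph on $n$ vertices uses only $F_6,\dots,F_n$.

\begin{df}
Let $C_k=\frac1{k+1}\binom{2k}{k}$.  For $m\ge3$, put $A_m=(-1)^{m-1}C_{m-3}$ and define
the antiprism
$$
\Pi_m=\prod_{i\in\Z/2m\Z}\frac{1}{x_{i,i+1}\,x_{i,i+2}}.
$$
\end{df}

Thus $\Pi_3$ is the octahedron.  Bourjaily, Heslop and Tran \cite{BHT} observed the
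values $1,-1,2,-5,14$ of $c(\Pi_m)$ for $3\le m\le 7$ and conjectured that
$c(\Pi_m)=A_m$ in general.  The value $-42$ for $m=8$ was obtained in \cite{HSTZ} by
solving a subsystem of the cusp equations, and it was confirmed in \cite{BHST}.
The case $m=9$ is verified in \cite{Thirteen}.  We know of no earlier result for larger~$m$.

\begin{thm}\label{catalan}
For all $m\ge3$, we have $c(\Pi_m)=A_m$.
\end{thm}

The data also suggest that $\vert A_m\vert$ is the largest absolute value of a
coefficient of $F_{2m}$; we say nothing about this.  Pinching $\Pi_m$ gives an equation
with $\binom{2m-6}{m-3}$ terms, and Bourjaily, He, Shi and Tang conjectured a formula for
each of them, see equation~(8) of \cite{BHST}.  We prove that formula in
Theorem~\ref{main}.  The same authors proposed a much wider generalization.

\begin{df}\label{fishdef}
Take a convex polygon with corners $v_1,\dots,v_m$, $m\ge4$, called the frame.  Inside it
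draw one base arc from $v_{i-1}$ to $v_{i+1}$ for each $i\in\Z/m\Z$, and any number of
further arcs, called threads, between nonadjacent corners.  Two arcs cross once if their
endpoints separate each other and have disjoint interiors otherwise.  No three arcs have a
common interior point.  The corners and the crossings are the vertices of a plane graph,
whose faces inside the frame are the tiles.  The fishnet is the monomial with the edges of
this graph and with one factor $x_{ab}$ for each thread from $a$ to $b$.  A thread is
short if it joins some $v_{i-1}$ to $v_{i+1}$, and is long otherwise.
\end{df}

The fishnet without threads is $\Pi_m$.  The generalized Catalan conjecture of \cite{BHST}
says that the coefficient of a fishnet is the product of the $A_{\vert T\vert}$ over its
tiles $T$, where $\vert T\vert$ is the number of sides.

\begin{thm}\label{fish}
If no two long threads of a fishnet $G$ cross, then $c(G)=\prod_T A_{\vert T\vert}$.
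\end{thm}

There is no restriction on the number of short threads or on their crossings.  Hence the
theorem covers all fishnets with $m\le5$, all fishnets through twelve loops, and the three
predictions made in \cite{BHST} at fourteen loops.  For $m=4$ it derives from the cusp rule
the signs of the rectangular fishnets of Basso and Dixon \cite{BD}; for these signs see
\cite{CHC} and \cite{HJLZ}.  In the final section we show that the smallest fishnet with two
crossing long threads has coefficient $3$, whereas the product over its tiles is~$4$.

\section{The Theorem}
We use the following conventions.

\begin{itemize}
\item Neighbors, paths and connectedness always refer to edges and never to numerators.
Connected sets are nonempty.  Two disjoint sets are adjacent if an edge joins them.
\item The function $c$ is extended linearly.  It vanishes on any monomial with a double
pole, a wrong weight or a $K_5$ minor.
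\item A vertex of an $f$-graph with $d$ neighbors carries $d-4$ numerators, counted with
multiplicity.  In particular, $d\ge4$.
\item For distinct vertices $z_0,\dots,z_k$, we put
$[z_0,\dots,z_k]=\prod_{0<j-i\le2}x_{z_iz_j}^{-1}$.  This is a strip of triangles.
\item For $d\ge1$, we put $\omega(d)=A_{(d+5)/2}$ if $d$ is odd and $\omega(d)=0$ if $d$ is even.
\end{itemize}

Our first lemma says which terms can occur in a cusp equation.

\begin{lm}\label{pinch}
Let $H$, $a$, $v$, $b$ be as in the cusp rule.  Suppose that the other vertices of $H$ are
partitioned into two connected sets $U$ and $W$, each adjacent to both $a$ and $b$.  Then
\begin{equation}\label{half}
c(H)=\sum_G c(G),
\end{equation}
where $G$ runs over the $f$-graphs pinching to $H$ in which $y$ has no neighbor in $W$ and
$v$ has no neighbor in $U$.  If $ab$ is an edge of $H$ and $\{v\}$, $U$, $W$ are pairwise
adjacent in $H$, then $c(H)=0$.
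\end{lm}

\begin{proof}
Let $G$ be any $f$-graph pinching to $H$.  Suppose that $U$ is adjacent to both $v$ and $y$.
Then $\{a\}\cup W$, $\{b\}$, $\{v\}$, $\{y\}$, $U$ are connected and pairwise adjacent,
which gives a $K_5$ minor.  So $U$ is adjacent to at most one of $v,y$, and the same holds for
$W$.  Each of $v,y$ has at least four neighbors, and hence has one in $U\cup W$.  Therefore
one of them is adjacent to $U$ only and the other to $W$ only.  Exchanging $v$ and $y$
exchanges the two possibilities and preserves $c$, so the cusp rule gives \eqref{half}.
For the last statement, use the $K_5$ minor $\{a\}$, $\{b\}$, $\{v\}$, $U$, $W$ of $H$.
\end{proof}

When we apply this lemma we name only $U$, since $W$ is its complement.  We need two
observations about the terms.

First, suppose that $H$ has no numerator $x_{vu}$ with $u\in U$.  Let $G_0$ be the monomial
pinching to $H$ in which $y$ takes over the edges from $v$ to $U$ and nothing else.  The
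exponents of $x_{vz}$ and $x_{yz}$ in $G$ add up to that of $x_{vz}$ in $H$ for all
$z\in U\cup W$.  Thus the terms of \eqref{half} are the $f$-graphs among the monomials
\begin{equation}\label{terms}
G_0\,\prod_{u\in A}\frac{x_{vu}}{x_{yu}}\,\prod_{z\in B}\frac{x_{yz}}{x_{vz}},
\end{equation}
where $A$ is a set of vertices in $U$ not adjacent to $y$ in $G_0$, and $B$ is a multiset in $W$.

Second, suppose that a set $U'\subseteq W$ and its complement also satisfy the hypothesis
of the lemma.  In each term $y$ has a neighbor in $U$, which lies in the complement of $U'$.
The proof then shows that all neighbors of $v$ other than $a,b,y$ lie in~$U'$.

The next lemma is the square rule of \cite{BHT}.  That it follows from the cusp rule was
pointed out in \cite{BHST}.

\begin{lm}\label{square}
Let $Y$ be a monomial containing a cycle $a,v,b,u$.  Suppose that its other vertices, at
least two in number, form a connected set adjacent to each of $a,v,b,u$.  For a new
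vertex $y$, we have
$$
c\left(\frac{Y}{x_{ya}x_{yv}x_{yb}x_{yu}}\right)=c\left(\frac{Y}{x_{ab}x_{vu}}\right).
$$
This coefficient is zero unless $x_{ab}$ or $x_{vu}$ is a numerator of $Y$.
\end{lm}

\begin{proof}
We may assume that there is no double pole on the cycle.  Pinch $y$ into $v$ with ends
$a,b$ and take $U=\{u\}$.  In any term of \eqref{half} the vertex $y$ has just the neighbors
$a,v,b,u$, so it carries no numerator, and this determines the term.  If neither
$x_{ab}$ nor $x_{vu}$ is a numerator of $Y$, then the monomial on the right has a $K_5$ minor.
\end{proof}

The antiprisms alone do not support an induction.  We consider instead a strip that is
closed up by one edge, and we allow almost anything outside it.

\begin{df}
For $j\ge1$, put
$$
L_j=\frac{[p,r,t_1,\dots,t_{2j-1},s,q]}{x_{pq}}.
$$
An exterior is a monomial $X$ on $\{p,q,r,s\}\cup O$, where $O$ is disjoint from the
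vertices of $L_j$, such that $x_{pq}$, $x_{pr}$, $x_{sq}$ do not occur in $X$, and $O$ is
connected and adjacent to both $r$ and $s$.  Let $P(j)$ be the statement that
$$
c(XL_j)=A_{j+2}\,c(XL_1)\quad\text{for every exterior $X$.}
$$
\end{df}

The edge $pq$ closes the polygon $p,t_1,t_3,\dots,t_{2j-1},q$, which has $j+2$ sides.  The
monomial $L_1$ is a wheel with rim $p,r,s,q$.  Note that $x_{rs}$ may occur in an exterior;
this will matter for fishnets.

\begin{lm}\label{chord}
Let $i\ge4$ and assume $P(\lfloor i/2\rfloor-1)$.  Let $Y$ be a monomial on
$\{z_0,z_1,z_{i-1},z_i\}\cup O$ that contains no variable indexed by two of the four
vertices $z_0,z_1,z_{i-1},z_i$.  Suppose that $O$ has at least two elements, is connected,
and is adjacent to each of these four.  Put $\phi=x_{z_1z_i}/x_{z_0z_i}$ for even $i$ and
$\phi=x_{z_0z_i}/x_{z_1z_i}$ for odd $i$.  Then, with new vertices $z_2,\dots,z_{i-2}$,
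$$
c\bigl(Y\,[z_0,z_1,\dots,z_i]\,\phi\bigr)
=\omega(i-3)\;c\bigl(Y\,[z_1,z_0,z_{i-1},z_i]\bigr).
$$
\end{lm}

\begin{proof}
Let $j=\lfloor i/2\rfloor-1$.  If $i$ is even, take $(p,r,s,q)=(z_0,z_1,z_{i-1},z_i)$.  The
monomial on the left is $XL_j$ for the exterior $X=Yx_{rq}$.  By $P(j)$ and
Lemma~\ref{square}, its coefficient is
$$
A_{j+2}\;c\left(\frac{Yx_{rq}}{x_{pr}x_{rs}x_{sq}x_{pq}\cdot x_{ps}x_{rq}}\right)
=\omega(i-3)\;c\bigl(Y\,[r,p,s,q]\bigr).
$$
If $i$ is odd, take $(p,r,s,q)=(z_1,z_2,z_{i-1},z_i)$.  The monomial on the left is $XL_j$
for $X=Yx_{z_0z_i}/(x_{z_0z_1}x_{z_0z_2})$.  The set $O\cup\{z_0\}$ is connected and adjacent
to each of $p,q,r,s$, so $X$ is an exterior.  Neither $x_{ps}$ nor $x_{rq}$ occurs in $X$.
Hence $c(XL_1)=0$ by Lemma~\ref{square}, and $c(XL_j)=0$ by $P(j)$.
\end{proof}

\begin{prop}\label{strip}
The statement $P(j)$ holds for all $j\ge1$.
\end{prop}

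\begin{proof}
We use induction on $j$, the case $j=1$ being trivial.  Fix an exterior $X$ and write
$\ell_h=c(XL_h)$.  Take two new vertices $y,v$ and put
$$
Y=\frac{X}{x_{pq}\,x_{pr}\,x_{py}\,x_{ry}\,x_{rv}}.
$$
For $3\le k\le 2j$, take a sequence $z_2,\dots,z_k$ with $z_{k-1}=s$, $z_k=q$ and all other
members new.  Define
$$
M_k=\begin{cases}
Y\,[y,v,z_2,\dots,z_k], &\text{if $k$ is even,}\\
Y\,[v,y,z_2,\dots,z_k], &\text{if $k$ is odd.}
\end{cases}
$$
In particular, $M_{2j}=XL_j$.  For $4\le i\le k$, put $\phi_i=x_{vz_i}/x_{yz_i}$ if
$i\equiv k \bmod 2$ and $\phi_i=x_{yz_i}/x_{vz_i}$ otherwise.  Consider the sums
$$
S_k=\sum_{I\subseteq\{4,\dots,k\}}\ \sum_{J\subseteq O}
c\left(M_k\prod_{i\in I}\phi_i\prod_{o\in J}\frac{x_{yo}}{x_{vo}}\right).
$$

We claim that each $S_k$ is one side of a cusp equation.  In $M_k$, pinch $y$ into $v$ with
ends $r,z_2$, and call the result $H_k$.  Let
\begin{align*}
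U&=\{p\}\cup\{z_i: i\ge3,\ i\equiv k \bmod 2\},\\
W&=O\cup\{z_i: i\ge3,\ i\not\equiv k \bmod 2\}.
\end{align*}
The set $U$ is the path $p,z_k,z_{k-2},\dots$, and it is adjacent to $r$ and to $z_2$.  If
$k=3$, then $z_2=s$ and $W=O$.  If $k>3$, then $W$ consists of $O$ and the path
$s,z_{k-3},\dots$, which ends at a neighbor of $z_2$.  In both cases $W$ is connected and
adjacent to $r$ and $z_2$.  So Lemma~\ref{pinch} applies, and \eqref{terms} holds with
$G_0=M_k$.  The vertex $v$ carries no numerator in $H_k$, and its neighbors in $U\cup W$ are
$p$ and $z_3$.  In the absence of double poles, the multiset $B$ is therefore a set, and
neither $A$ nor $B$ contains $p$ or $z_3$.  This shows that $S_k=c(H_k)$.

If $k$ is even, then $rz_2$ is an edge of $H_k$, the vertex $v$ is adjacent to $p\in U$ and to
$z_3\in W$, and the edge $qs$ joins $U$ to $W$.  Thus $c(H_k)=0$.  If $k$ is odd, then
$H_k=X\,[p,r,v,z_2,\dots,z_k]/x_{pq}=XL_{(k-1)/2}$.  We obtain
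\begin{equation}\label{sums}
S_{2j}=0,\qquad S_{2h+1}=\ell_h\quad(1\le h<j).
\end{equation}

Now sort the terms of $S_{2j}$ by the least element of $I$.  If $I$ is empty, then the weight
at $y$ forces $J$ to be empty, and we get $\ell_j$.  Otherwise let $i=\min I$, and apply
Lemma~\ref{chord} to the strip $[y,v,z_2,\dots,z_i]$ and the factor $\phi_i$.  This is
permitted by the induction hypothesis, since $\lfloor i/2\rfloor-1<j$.  The remaining
factors do not involve $z_2,\dots,z_{i-2}$, and none is indexed by two of
$y,v,z_{i-1},z_i$.  The remaining vertices form the set
$O\cup\{p,r,z_{i+1},\dots,z_{2j}\}$, which is connected because of the edges $pq$, $pr$ and an
edge from $r$ to $O$.  It is adjacent to $y$ and $v$ through $r$.  It is adjacent to $z_{i-1}$
and $z_i$ through $z_{i+1}$ if $i<2j$, and through $O$ and $p$ if $i=2j$.

The terms with odd $i$ therefore vanish.  For $i=2h+2$, the lemma extracts the factor
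$A_{h+2}$ and replaces $M_{2j}\phi_i$ by $Y\,[v,y,z_{i-1},\dots,z_{2j}]$.  After lowering the
indices by $i-3$, this is $M_{2(j-h)+1}$, and $I\setminus\{i\}$ runs over all subsets of
$\{4,\dots,2(j-h)+1\}$.  The factors $\phi$ keep their meaning, since they depend only on the
parity of the distance from the end of the strip.  So these terms add up to
$A_{h+2}S_{2(j-h)+1}$, and \eqref{sums} gives
$$
0=\ell_j+\sum_{h=1}^{j-1}A_{h+2}\,\ell_{j-h}.
$$
By the induction hypothesis and the Catalan recursion,
$$
\ell_j=(-1)^{j-1}\sum_{h=1}^{j-1}C_{h-1}C_{j-h-1}\,\ell_1=(-1)^{j-1}C_{j-1}\,\ell_1
=A_{j+2}\,\ell_1.\qedhere
$$
\end{proof}

\begin{thm}\label{main}{\rm (Main Theorem)}
Let $m\ge3$.  For $4\le i\le 2m-3$, put $\phi_i=x_{1,i}/x_{0,i}$ if $i$ is even and
$\phi_i=x_{0,i}/x_{1,i}$ if $i$ is odd.  Then the following hold:
\begin{itemize}
\item $c(\Pi_m)=A_m$.
\item Let $3=i_0<i_1<\dots<i_{2k}<i_{2k+1}=2m-2$, where exactly $k$ of $i_1,\dots,i_{2k}$ are
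even.  Then
$$
c\left(\Pi_m\,\phi_{i_1}\cdots\phi_{i_{2k}}\right)=\prod_{h=1}^{2k+1}\omega(i_h-i_{h-1}).
$$
\end{itemize}
\end{thm}

\begin{proof}
Take $O=\{o\}$ and $X=1/(x_{op}x_{oq}x_{or}x_{os})$.  Then $XL_j$ is the antiprism
$\Pi_{j+2}$, with cyclic order $p,r,t_1,\dots,t_{2j-1},s,q,o$.  The first assertion follows
from Proposition~\ref{strip} and $c(\Pi_3)=1$.

For the second, write
$$
\Pi_m=\frac{[0,1,\dots,2m-1]}{x_{2m-2,0}\,x_{2m-1,0}\,x_{2m-1,1}}
$$
and apply Lemma~\ref{chord} with $i=i_1$ and $O=\{i_1+1,\dots,2m-1\}$.  It extracts
$\omega(i_1-i_0)$, removes $\phi_{i_1}$, and replaces the strip by
$[1,0,i_1-1,i_1,\dots,2m-1]$.  If the extracted factor is nonzero, then the positions along
the strip have dropped by the odd number $i_1-3$, and the first two vertices have been
exchanged.  So $\phi_{i_2}$ has the form required by the lemma, at position $i_2-i_1+3$, and we
may continue.  At each step $O$ contains $2m-2$ and $2m-1$ and satisfies the hypothesis.
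Either some extracted factor is zero, or after $2k$ steps we reach the antiprism on
$2m-i_{2k}+3$ vertices, whose coefficient is $\omega(2m-2-i_{2k})$.
\end{proof}

The first assertion is Theorem~\ref{catalan}.  The second is formula~(8) of \cite{BHST},
written in terms of the endpoints of the added edges instead of the sizes of the faces.

\section{Fishnets}
Proposition~\ref{strip} will remove a long thread.  To remove a short thread, which may be
crossed by many others, we need a second local identity.

Let $k\ge1$ and let $X$ be a monomial on $\{r,s,v,u_0,\dots,u_k\}\cup O$.  Assume that
$r,u_0,\dots,u_k,s$ is a path, that $O$ is connected and adjacent to both $r$ and $s$, and that
$x_{vz}$ occurs in $X$ only for $z\in O$.  For $0\le i\le k$, take new vertices
$w,w_{i+1},\dots,w_k$ and let $R_i$ be the product of the $x_{ab}^{-1}$ over the following
edges:
\begin{itemize}
\item $vr$, $vs$ and the edges of the path $r,w,w_{i+1},\dots,w_k,s$,
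\item the edges from $w$ to $v,u_0,\dots,u_i$,
\item the edges from $w_h$ to $v$ and to $u_h$, for $i<h\le k$.
\end{itemize}
Thus $XR_0$ contains a row of $k$ quadrilaterals between two paths from $r$ to $s$.

\begin{prop}\label{ladder}
We have
$$
c(XR_0)=(-1)^k\,c\left(\frac{X}{x_{rs}\,x_{vr}\,x_{vs}\,x_{vu_0}\cdots x_{vu_k}}\right).
$$
\end{prop}

\begin{proof}
We first note an obstruction.  Apart from the monomial on the right, each monomial below
contains a path from $r$ to $s$ whose interior $D$ consists of $w$ and some of the $w_h$, and $D$
is adjacent to $v$ and to $u_0$.  If such a monomial has an edge $vu_h$, then its coefficient
is zero, because of the $K_5$ minor
\begin{equation}\label{obst}
\{v\},\quad D,\quad \{u_0,\dots,u_k\},\quad \{r\},\quad O\cup\{s\}.
\end{equation}

Let $\sigma_i$ be the complete homogeneous symmetric polynomial of degree $i$ in the ratios
$x_{wo}/x_{vo}$, $o\in O$, and put $\gamma_i=c(XR_i\sigma_i)$.  Then $\gamma_0=c(XR_0)$.  In
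$XR_k$, pinch $w$ into $v$ with ends $r,s$ and $U=\{u_0,\dots,u_k\}$.  By \eqref{terms} and the
weight at $w$, we see that $\gamma_k$ is the coefficient of the monomial on the right.
It remains to prove $\gamma_i=-\gamma_{i+1}$ for $0\le i<k$.

In $XR_i$, pinch $w$ into $v$ with ends $r,w_{i+1}$ and $U=\{u_0,\dots,u_{i+1}\}$.  The image has
coefficient zero by the last statement of Lemma~\ref{pinch}.  In \eqref{terms} we have
$A\subseteq\{u_{i+1}\}$.  An element of $B$ outside $O$ would produce a double pole or an edge
$vu_h$.  Using the weight at $w$, we get
\begin{equation}\label{step}
\gamma_i+c\left(XR_i\,\frac{x_{vu_{i+1}}}{x_{wu_{i+1}}}\,\sigma_{i+1}\right)=0.
\end{equation}

Let $\mu$ be a monomial of $\sigma_{i+1}$ and put $G=XR_i\,\mu\,x_{vu_{i+1}}/x_{wu_{i+1}}$.  In
$G$, pinch $w_{i+1}$ into $w$ with ends $v,u_{i+1}$.  The image is $XR_{i+1}\mu$.  By
\eqref{step}, it suffices to show that all terms of this equation other than $G$ have
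coefficient zero.  If $i+1=k$, take $U=\{s\}$; there are no other terms.  If $i+1<k$, take
$U=\{w_{i+2},u_{i+2}\}$ and $U'=\{r,u_0,\dots,u_i\}$.  Then $w$ cannot acquire a new neighbor,
so the other terms have the form
$$
G_{i+2}=G\,\frac{x_{wu_{i+2}}}{x_{w_{i+1}u_{i+2}}}\,\frac{x_{w_{i+1}o}}{x_{wo}},
$$
where $x_{wo}$ is a numerator of $\mu$.  Fix such an $o$, and for $i+2\le h<k$ define
$$
G_{h+1}=G_h\,\frac{x_{w_{h-1}u_{h+1}}}{x_{w_hu_{h+1}}}\,\frac{x_{w_ho}}{x_{w_{h-1}o}}.
$$
For $i+2\le h\le k$, the vertex $w_{h-1}$ has five neighbors in $G_h$, namely
$v,w_h,u_h,u_{h-1}$ and its predecessor $w^-$ on the path, and its only numerator is
$x_{w_{h-1}o}$.  Pinch $w_h$ into $w_{h-1}$ with ends $v,u_h$.  The image has the edge $vu_h$, so
its coefficient is zero by \eqref{obst}.  For $h<k$, the choices $U=\{w_{h+1},u_{h+1}\}$ and
$U'=\{w^-,u_{h-1}\}$ give $c(G_h)+c(G_{h+1})=0$.  For $h=k$, the choice $U=\{s\}$ gives
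$c(G_k)=0$.  Hence $c(G_{i+2})=0$.

In each of these applications of Lemma~\ref{pinch}, the complement of $U$ or $U'$ consists of
$O$ and of initial or final segments of the two paths from $r$ to $s$.  It is therefore
connected, and it is adjacent to both ends along the listed edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fish}]
We use induction on the number of threads.  Without threads, $G=\Pi_m$ and the tiles are
triangles and one $m$-gon, so Theorem~\ref{catalan} applies.

Let $\theta$ be an arc from $r$ to $s$ and let $O$ be the set of vertices strictly on one side
of it.  We claim that $O$ is connected and adjacent to $r$ and $s$.  The corners in $O$ form
a nonempty path adjacent to $r$ and $s$.  A crossing in $O$ lies on two arcs, and at least one of
them does not join $r$ to $s$.  This arc has an endpoint in $O$, and since it crosses $\theta$ at
most once, it leads from the crossing to that endpoint inside $O$.  This proves the claim.

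Suppose that there is a short thread, joining the two neighbors $r,s$ of a corner $v$ on the
frame.  Among the arcs from $r$ to $s$, take the two nearest to $v$.  They are crossed exactly by the
arcs issuing from $v$.  These are $k+1\ge2$ in number and do not cross one another.  Call the
crossings $w,w_1,\dots,w_k$ on the nearer arc and $u_0,\dots,u_k$ on the other, and let $O$ be the
set of vertices beyond the latter.  Then $G=XR_0$ as in Proposition~\ref{ladder}.  The
monomial on the right in that proposition is the fishnet with one thread fewer from $r$ to $s$.
Apart from triangles, it has the same tiles as $G$ except for the loss of $k$ quadrilaterals.
Since $A_3=1$ and $A_4=-1$, the formula for $G$ follows.

Now suppose that all threads are long, so that no two of them cross.  Choose a thread $\theta$
with no other thread on one of its sides.  Let $r$ and $s$ be its endpoints and let $j$ be the
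number of edges of the frame on that side.  The thread $\theta$ crosses only the base arcs around
$r$ and $s$, say at $p$ and $q$.  The edges of $\theta$ and the edges on the chosen side form
$L_j$.  Here $t_2,t_4,\dots,t_{2j-2}$ are the corners between $r$ and $s$, which carry no
numerators, and $t_1,t_3,\dots,t_{2j-1}$ are the crossings of consecutive base arcs.  By the
claim above, $G=XL_j$ for an exterior $X$.  Proposition~\ref{strip} gives
$c(G)=A_{j+2}\,c(XL_1)$.

The factor $1/x_{rs}$ of $L_1$ cancels the numerator belonging to $\theta$.  So $XL_1$ is a
fishnet in which $t_1$ is the only corner between $r$ and $s$, and $\theta$ is the base arc around
$t_1$.  It has one thread fewer than $G$, and no two of its threads cross.  Apart from triangles, it
has the same tiles as $G$ except for the loss of one $(j+2)$-gon.  This completes the induction.
\end{proof}

\section{Remarks on Crossing Long Threads}

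The smallest fishnet not covered by Theorem~\ref{fish} is a hexagon with two crossing long threads.
Its tiles, apart from triangles, are two quadrilaterals and two pentagons, so the generalized
Catalan conjecture predicts the coefficient $A_4^2A_5^2=4$.  This graph has seventeen vertices.
It therefore lies in the range of the thirteen-loop computation \cite{Thirteen}, where that
conjecture is also examined, and we claim no priority for the value of its coefficient.  We
derive the value by hand to show that the hypothesis of Theorem~\ref{fish} is needed.

\begin{prop}\label{three}
The hexagonal fishnet with two crossing long threads and no other threads has coefficient $3$.
\end{prop}

\begin{proof}
Call this fishnet $G$.  Its frame is the cycle $f,r,v,r',f',g$.  Inside are the cycle
$d,e,a,p,t,t',p',a',e',d'$ and the crossing $o$ of the threads.  The remaining edges are
$$
gd,\quad fd,\ fe,\ fa,\quad ra,\ rp,\ rt,\quad vt,\quad oe,\ op
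$$
and their images under the reflection that exchanges primed and unprimed letters and fixes
$g,v,o$.  The numerators are $x_{fr'}$ and $x_{f'r}$.

In each pinch below, $U$ consists of the remaining vertices of the faces at the vertex that
disappears, and $U'$ of those at the vertex that survives.  Thus new edges can only be diagonals
of these faces.  The connectedness hypotheses of Lemmas~\ref{pinch} and~\ref{square} are read off
from the edges.  Unless we name the image, it has coefficient zero by the last statement of
Lemma~\ref{pinch}.  To {\it delete\/} a vertex means to apply Lemma~\ref{square} to it.
The letters $\alpha,\beta$ range over $\{f,g,f'\}$.

Pinch $t$ into $v$ with ends $r,t'$.  The possible new edges are $tp'$, $to$ and the $v\alpha$.  In
the terms containing $tp'$, delete $t'$.  They become all the terms of the equation for pinching $t$
into $v$ with ends $r,r'$, whose image is the pentagonal fishnet with the short threads $fr'$ and
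$f'r$.  By Theorem~\ref{fish}, they add up to $A_4^3A_5=-2$.  Hence
$$
c(G)=2-\sum_\alpha c(V_\alpha),\qquad
V_\alpha=G\,\frac{x_{vo}\,x_{t\alpha}}{x_{to}\,x_{v\alpha}}.
$$
Pinching $t'$ into $v$ with ends $t,r'$ gives
$$
c(V_\alpha)=-\sum_{\beta\ne\alpha}c(V_{\alpha\beta}),\qquad
V_{\alpha\beta}=V_\alpha\,\frac{x_{vo}\,x_{t'\beta}}{x_{t'o}\,x_{v\beta}}.
$$
Pinching $t'$ into $t$ with ends $v,o$ gives
$c(V_{\alpha\beta})+c(V_{\beta\alpha})=c(K_{\alpha\beta})$.  In the image $K_{\alpha\beta}$, the
neighbors of $t$ are $v,r,p,o,p',r'$, those of $v$ are $r,t,r',\alpha,\beta$, and the numerators are
$x_{fr'}$, $x_{f'r}$, $x_{vo}$, $x_{t\alpha}$, $x_{t\beta}$.  By the reflection,
\begin{equation}\label{hex}
c(G)=2+c(K_{ff'})+2c(K_{fg}).
\end{equation}

In $K_{f\beta}$, pinch $p$ into $r$ with ends $a,t$.  The only other term is
$K_{f\beta}\,x_{re}x_{pf'}/(x_{pe}x_{rf'})$.  Deleting $a$ and then $r$ from it gives a monomial
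$Z_\beta$ with $c(K_{f\beta})=-c(Z_\beta)$.  In $Z_\beta$, the neighbors of $p$ are $f,e,o,t,v$ and the
numerators are $x_{fr'}$, $x_{pf'}$, $x_{vo}$, $x_{t\beta}$.  Next pinch $p'$ into $r'$ with ends
$a',t$.  The other terms are $Z_\beta\,x_{r'e'}x_{p'\alpha}/(x_{p'e'}x_{r'\alpha})$, where
$\alpha=f$ if $\beta=f'$, and $\alpha\in\{f,g\}$ if $\beta=g$.  Deleting $a'$ from such a term
creates the edge $f'p'$ and gives a monomial $Z_{\beta\alpha}$.  Thus
$$
c(K_{ff'})=c(Z_{f'f}),\qquad c(K_{fg})=c(Z_{gf})+c(Z_{gg}).
$$

Case: $Z_{f'f}$.  Delete $r'$ and then $t$.  Now $v$ has the neighbors $f,p,p',f'$ and the
numerators are $x_{pf'}$ and $x_{p'f}$.  Pinch $v$ into $p$ with ends $f,p'$.  The image is $\Pi_5$.
There are two terms, according as the fourth neighbor of $v$ is $f'$ or $g$, and they are exchanged
by the reflection of $\Pi_5$ that fixes $p$.  Hence $c(Z_{f'f})=A_5/2=1$.

Case: $Z_{gf}$.  Pinch $r'$ into $t$ with ends $v,p'$.  The only possible new edge is $r'g$.  With
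this edge $r'$ would need a numerator, but the only numerator at $t$ in the image is $x_{tg}$.
So there is no other term, and $c(Z_{gf})=0$.

Case: $Z_{gg}$.  Pinch $d'$ into $f'$ with ends $g,e'$.  The other terms are
$Z_{gg}\,x_{f'z}x_{d'p}/(x_{d'z}x_{f'p})$ for $z=e$ and $z=o$.  The first has coefficient zero by
Lemma~\ref{square} at $d$.  In the second, delete $e'$ and then $f'$.  The neighbors of $p'$ now form
the cycle $r',t,o,d'$, and neither $x_{r'o}$ nor $x_{td'}$ is a numerator.  So this term also has
coefficient zero, and $c(Z_{gg})=0$.

Equation~\eqref{hex} now gives $c(G)=3$.
\end{proof}

Thus the generalized Catalan conjecture needs a correction when long threads cross.
Propositions~\ref{strip} and~\ref{ladder} remain valid for such fishnets, but we do not know a
closed formula for their coefficients.

\end{document}
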